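\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vk}{{\mathbf k}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\hk}{\hat{\mathbf k}}
\newcommand{\hu}{\hat{\mathbf u}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Gaussianity from parity at the Planck scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A parity operator deformed at the Planck scale need not square to one, and invariance under it has been linked to the scale invariance of the primordial power spectrum. We show that it constrains the whole probability distribution. If parity changes the magnitude of every momentum, but becomes the usual reflection at low energies, then the correlators of an invariant state are confined to configurations in which the unit vectors along the momenta add up to zero. Unless they are singular there, the fluctuations are exactly Gaussian. This holds for any number of fields, without unitarity, and for every composition law of momenta with the usual low-energy limit. For ordinary momentum conservation we also find the exact condition on parity under which Gaussianity follows. We then solve for the invariant scalar and tensor spectra. A Planck-suppressed correction to the normalization of parity produces an unsuppressed tilt, whereas chirality disappears at low momenta. The antipodal parity of the $\kappa$-Poincar\'e algebra is worked out explicitly, and is found to forbid the scattering of massless particles as well.
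\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity describe Planck-scale kinematics through a curved momentum space, on which momenta combine non-linearly. The best studied example is the $\kappa$-Poincar\'e algebra~\cite{LRNT,MR}. In such theories even the reversal of a momentum has more than one meaning, and the definition of the discrete symmetries becomes a physical question. Arzano and Kowalski-Glikman proposed to build parity from the antipode, the inverse with respect to the deformed sum~\cite{AK}. Later work on $\kappa$-deformed fields has kept the ordinary reflection instead~\cite{ABKRU,ABKR}.

Arzano, Gubitosi and Magueijo~\cite{AGM} noticed that the antipodal parity $\PP$ is not idempotent (we follow their use of this word for $\PP^2=1$), and drew two cosmological lessons from deformed parity in general. Since $\PP$ relates momenta of different magnitudes, they argued that invariance of the power spectrum under $\PP$ is equivalent to scale invariance. Since $\PP$ may be non-unitary, they suggested that an invariant state could have unequal spectra of right and left handed gravitons. Both statements concern the two-point function.

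In this paper we determine what a non-idempotent parity does to all the correlators. Our main result is that {\it it forces the fluctuations to be Gaussian}. The reason is that repeated applications of $\PP$ carry any set of momenta into the infrared, where the ordinary conservation law is accurate, and make their magnitudes asymptotically equal on the way. The directions of the momenta must then balance by themselves. This is automatic for a pair of opposite momenta, but it fails for almost every configuration of three or more. The argument uses only the low-energy limit of the conservation law. It is also independent of the normalization of $\PP$, on which the link with scale invariance turns out to depend.

The closest precedents are the Coleman--Mandula theorem~\cite{CM} and its cosmological versions. Costa and Morrison showed that higher-spin charges acting linearly on a scalar in de Sitter space make it Gaussian~\cite{CoMo}. Green and Pajer classified the linearly realized symmetry generators of a homogeneous, isotropic and scale-invariant scalar with non-vanishing correlators~\cite{GP}. When momentum is additive our result rests on their mechanism: conjugating a translation by $\PP$ gives a new additive charge, which overconstrains the kinematics. Those theorems assume ordinary translation invariance, and so do not cover the theories for which deformed parity was devised. We shall need neither additive charges, nor scale or de Sitter invariance, nor analyticity. The facts about iterated maps that we use are of a kind standard in the theory of functional equations~\cite{KCG}, and we derive them where needed.

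The paper is organized as follows. In Section~\ref{general} we prove Gaussianity for a general deformed parity, solve for the invariant spectra, and examine how far the hypotheses can be relaxed. In Section~\ref{kappa} we apply the results to the $\kappa$-Poincar\'e algebra, with its non-abelian conservation law, and extend them to finite momentum resolution and to scattering. Section~\ref{concl} contains our conclusions.

\section{General set-up and its consequences}\label{general}

We consider finitely many fields $\phi_a(\vk)$ on a fixed time slice, with $\vk\neq0$, and write $k=|\vk|$ and $\hk=\vk/k$. The components may be scalar or tensor perturbations, or ladder operators, in which case $a^\dagger(\vk)$ counts as a component with momentum $-\vk$. They need not commute. We denote by $W_n(\vk_1,\dots,\vk_n)$ their connected correlators, regarded as distributions, and by $\Sigma_n$ the union of the supports of the components of $W_n$. The state is Gaussian if $W_n=0$ for all $n\geq3$. For a classical random field this is equivalent to having a Gaussian probability law.

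We let parity act linearly on the fields:
\be\label{parity}
\PP\phi_a(\vk)=\sum_b\alpha_{ab}(\vk)\,\phi_b(F(\vk)),\quad F(\vk)=-f(k)\,\hk .
\ee
Here $\alpha$ is any smooth invertible matrix,\footnote{Helicity bases are smooth only locally on the sphere of directions. This is enough, because the support of a distribution is a local notion.} and $f$ is smooth and positive with $f'>0$. No unitarity or hermiticity is imposed. In the language of~\cite{AGM}, these are the kernels $\alpha_{ij}(\vk,\vk')$ that send each momentum to a single antiparallel one. They include all the examples considered there.

A state is invariant if its correlators are unchanged when (\ref{parity}) is applied to every field. Connected parts are built from sums of products of correlators, so they inherit this property:
\be\label{inv}
W_n(\vk_1,\dots,\vk_n)=\bigotimes_{j=1}^n\alpha(\vk_j)\;W_n(F(\vk_1),\dots,F(\vk_n)).
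\ee
(In a theory with deformed statistics one may use any other definition of the connected part for which (\ref{inv}) holds.) As $F$ is a diffeomorphism onto its image and $\alpha$ is invertible,
\be\label{supp}
(\vk_1,\dots,\vk_n)\in\Sigma_n\iff (F(\vk_1),\dots,F(\vk_n))\in\Sigma_n .
\ee
One might want $\PP$ to reverse the order of the fields as well, as an antipode does. The argument for Gaussianity then goes through with the even powers of $\PP$.

We make four assumptions, two about parity and two about the state.
\begin{itemize}
\item[(i)] {\it Parity is standard at low energies:} $f(k)/k\to1$ as $k\to0$.
\item[(ii)] {\it Parity is not idempotent on any momentum:} $F(F(\vk))\neq\vk$ for all $\vk\neq 0$. Since $f$ is increasing, this is the same as $f(k)\neq k$ for all $k>0$.
\item[(iii)] {\it Momentum is conserved at low energies:} for each $n$ there is a function $\eta_n(K)$, tending to zero as $K\to0$, such that on $\Sigma_n$
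\be\label{cons}
\Big|\sum_j\vk_j\Big|\leq\eta_n(K)\,K,\qquad K=\max_jk_j .
\ee
\item[(iv)] {\it The correlators are not concentrated on special angles:} for $n\geq3$, $W_n$ is a locally finite measure giving no weight to any set on which $(\hk_1,\dots,\hk_{n-1})$ is confined to a subset of $(S^2)^{n-1}$ of measure zero.
\end{itemize}
The last two hold for the form always adopted in cosmology,
\be\label{poly}
W_n=(2\pi)^3\delta^{(3)}\Big(\sum_j\vk_j\Big)B_n(\vk_1,\dots,\vk_n),
\ee
with locally integrable polyspectra $B_n$. But (iii) allows any deformed sum that tends to the ordinary one at low momenta. It need not be commutative or associative, and several orderings may contribute at once.

\subsection{Iterating parity}\label{iter}

We first locate the support of the correlators, using only (i)--(iii). By (ii) and continuity, either $f(k)<k$ everywhere or $f(k)>k$ everywhere. In the first case we set $g=f$. In the second case $f$ maps $(0,\infty)$ onto itself, and we set $g=f^{-1}$. Either way $g$ is increasing, $g(k)<k$, and $g(k)/k\to1$ as $k\to0$. By (\ref{supp}), the map $\vk\to-g(k)\hk$, applied to all legs, sends $\Sigma_n$ into itself.

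The iterates $g^N(k)$ decrease with $N$. A positive limit would be a fixed point of $g$, so they tend to zero. Now take $0<k\leq K$, and choose $m$ with $g^m(K)\leq k$. Monotonicity gives
\be\label{sandwich}
\frac{g^{N+m}(K)}{g^N(K)}\leq\frac{g^N(k)}{g^N(K)}\leq1 .
\ee
The left hand side is a product of $m$ factors of the form $g(q)/q$, and in each of them $q\to0$ as $N\to\infty$. Hence
\be\label{ratio}
\lim_{N\to\infty}\frac{g^N(k)}{g^N(K)}=1 .
\ee

Let $(\vk_1,\dots,\vk_n)$ be a point of $\Sigma_n$ with largest modulus $K$. Its $N$th image has momenta $(-1)^Ng^N(k_j)\hk_j$ and largest modulus $g^N(K)$. It also lies in $\Sigma_n$, so (\ref{cons}) gives
\be
\Big|\sum_j\frac{g^N(k_j)}{g^N(K)}\,\hk_j\Big|\leq\eta_n\big(g^N(K)\big).
\ee
Letting $N\to\infty$ and using (\ref{ratio}), we obtain
\be\label{closure}
\hk_1+\hk_2+\dots+\hk_n=0\quad\mbox{on }\Sigma_n .
\ee
Thus {\it under (i)--(iii), every connected correlator of an invariant state vanishes wherever the unit vectors along its momenta do not add up to zero}. This holds at all momenta, however large, and for correlators that are arbitrary distributions.

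\subsection{Gaussianity}\label{gauss}

Equation (\ref{closure}) implies that on $\Sigma_n$
\be\label{null}
|\hk_1+\dots+\hk_{n-1}|^2-1=0 .
\ee
For $n=2$ this is an identity. For $n\geq3$ the left hand side is a real-analytic function on the connected manifold $(S^2)^{n-1}$. It is not identically zero, since it equals $n(n-2)$ when all the directions coincide. Its zeros therefore form a set of measure zero, to which $W_n$ gives no weight by (iv). But $W_n$ is supported on that set, so
\be\label{gaussian}
W_n=0\quad\mbox{for all }n\geq3 .
\ee
We conclude that {\it under (i)--(iv), every state invariant under $\PP$ is Gaussian, whatever the matrix $\alpha$ and whatever the composition law of momenta}. This covers scalar, tensor and mixed correlators alike.

The last step is local: if (iv) holds only on an open set of configurations, then $W_n$ vanishes on that set. Singularities at flattened triangles offer no way out, since there $|\sum_j\hk_j|=1$ and (\ref{closure}) already fails. In particular, parity invariance is much stronger than scale invariance. A scale-invariant field with a local or equilateral-type bispectrum is not invariant under any parity of our class.

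\subsection{The scalar spectrum and its tilt}\label{scalar}

Only the two-point function remains. We now assume that it is isotropic and diagonal in momentum. Diagonality follows from ordinary translation invariance, and also holds for the $\kappa$-deformed vacuum of~\cite{AGM}. For the curvature perturbation we write
\be
\langle\zeta(\vk)\zeta(\vk')\rangle=(2\pi)^3\delta^{(3)}(\vk+\vk')\frac{2\pi^2}{k^3}\,\cP(k),
\ee
with $\cP$ positive and continuous for $k>0$, and let $\PP$ act on $\zeta$ alone with a real weight $\alpha(k)$. The Jacobian of $F$ has modulus $f^2f'/k^2$, so (\ref{inv}) becomes
\be\label{spec}
\cP(k)=\rho(k)\,\cP(f(k)),\qquad\rho=\frac{\alpha^2k^5}{f^5f'} .
\ee
Conversely, a Gaussian field whose spectrum solves (\ref{spec}) is invariant. The condition imposed in~\cite{AGM} is the case $\rho=1$. Below we take $f(k)<k$; the other case follows by rewriting (\ref{spec}) in terms of $f^{-1}$.

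The ratio of two solutions of (\ref{spec}) is constant along the orbits of $f$, and all orbits tend to zero. If the ratio has a limit as $k\to0$ (zero and infinity allowed), it equals that limit everywhere. Hence {\it up to its amplitude there is at most one invariant spectrum that is asymptotic to a power law at low momenta}. For $\rho=1$ it is the scale-invariant one.

For other weights the spectrum is tilted. Suppose that
\be\label{sdef}
s=\lim_{k\to0}\frac{\ln\rho(k)}{\ln[k/f(k)]}
\ee
exists and is finite. Given $\epsilon>0$, choose $k_*$ such that the quotient is within $\epsilon$ of $s$ for $k\leq k_*$. Every $k<k_*$ equals $f^N(q)$ for some $N\geq0$ and some $q\in[f(k_*),k_*]$. Summing the logarithm of (\ref{spec}) along the orbit from $q$ to $k$ gives
\be
\Big|\ln\frac{\cP(q)}{\cP(k)}-s\ln\frac qk\Big|\leq\epsilon\ln\frac qk .
\ee
Both $\ln q$ and $\ln\cP(q)$ are bounded on $[f(k_*),k_*]$. Dividing by $|\ln k|$, and letting first $k$ and then $\epsilon$ go to zero, we find that every solution has the infrared spectral index
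\be\label{tilt}
n_S-1\equiv\lim_{k\to0}\frac{\ln\cP(k)}{\ln k}=s .
\ee
Both the numerator and the denominator of (\ref{sdef}) may be Planck-suppressed while their quotient is not. So {\it a departure from scale invariance does not require parity to be broken}. It can come from an arbitrarily small correction to the normalization of $\PP$, and no such correction affects (\ref{gaussian}).

\subsection{Right and left tensor modes}\label{tensor}

Let $\PP$ commute with rotations. A rotation by $\theta$ about $\hk$ multiplies a mode of helicity $\lambda$ and momentum $\vk$ by $e^{-i\lambda\theta}$. It multiplies a mode of helicity $\lambda'$ and momentum $F(\vk)$ by $e^{+i\lambda'\theta}$, because $F(\vk)$ points the opposite way. The two can be related by (\ref{parity}) only if $\lambda'=-\lambda$, so
\be
\alpha_{RR}=\alpha_{LL}=0 .
\ee
Within the class (\ref{parity}), the superpositions of helicities contemplated in~\cite{AGM} are therefore incompatible with rotational symmetry, whether or not $\PP$ is unitary. In an isotropic state the cross-correlations between different helicities vanish for the same reason, and invariance reduces to
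\begin{align}
\cP_R(k)&=\rho_R(k)\,\cP_L(f(k)),\nonumber\\
\cP_L(k)&=\rho_L(k)\,\cP_R(f(k)).\label{RL}
\end{align}
Here $\rho_R$ and $\rho_L$ are given by (\ref{spec}) with $\alpha^2$ replaced by $|\alpha_{RL}|^2$ and $|\alpha_{LR}|^2$.

The geometric mean $\sqrt{\cP_R\cP_L}$ obeys the scalar equation with weight $\sqrt{\rho_R\rho_L}$. The chirality $\chi=\ln(\cP_R/\cP_L)$ obeys
\be\label{chieq}
\chi(k)+\chi(f(k))=\sigma(k),\qquad\sigma=\ln(\rho_R/\rho_L).
\ee
If parity treats the two helicities equally at low energies, then $\sigma\to0$ as $k\to0$. If $\chi$ has a limit there, finite or not, (\ref{chieq}) forces that limit to be zero. Iterating (\ref{chieq}) $N$ times leaves a remainder $(-1)^N\chi(f^N(k))$, which then tends to zero, so
\be\label{chisol}
\chi(k)=\sum_{m=0}^\infty(-1)^m\sigma(f^m(k)).
\ee
Thus {\it the chirality is completely fixed by $\PP$ and, unlike the tilt, disappears at low momenta}.

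In the normalization $\rho=\rho_R=\rho_L=1$, and for spectra with infrared limits, we now have a full classification. The invariant scalar and tensor fluctuations are Gaussian, scale-invariant and non-chiral, and their joint law is determined by two amplitudes.

\subsection{Partial idempotency and the limits of the argument}\label{sharp}

Parity could be idempotent on some scales and not on others. We drop (ii), keep (i), and define the closed subset of $(0,\infty)$
\be
E=\{k>0:\ f(k)=k\}.
\ee
For correlators of the ordinary form (\ref{poly}) we can say exactly how large $E$ may be.

Set $g=f^{-1}$ if $f(k)>k$ for all large $k$, and $g=f$ otherwise. Then $g(k)\leq k$ for arbitrarily large $k$, so every orbit of $g$ is bounded as well as monotonic. The complement of $E$ consists of countably many intervals, each mapped into itself. For $k\notin E$ the orbit converges to a finite endpoint $c(k)$ of the interval containing $k$. These endpoints form a countable set.

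Suppose that $E$ has measure zero, and let $n\geq3$. Almost every configuration with $\sum_j\vk_j=0$ has no modulus in $E$. If such a configuration lies in $\Sigma_n$, then $\sum_jg^N(k_j)\hk_j=0$ for all $N$, and so $\sum_jc(k_j)\hk_j=0$. This relation is empty only if all the $c(k_j)$ vanish. In that case all the moduli lie in an interval adjacent to the origin on which $g(k)<k$, and Section~\ref{iter} gives (\ref{closure}). Either way the configuration satisfies one of countably many relations
\be\label{crel}
\sum_jc_j\hk_j=0,\qquad(c_1,\dots,c_n)\neq0 .
\ee
The left hand side is real-analytic on the connected set where $\sum_j\vk_j=0$ and no momentum vanishes. It is not identically zero. Indeed if, say, $c_1\neq0$, we may send $\vk_1$ to zero while the other $n-1\geq2$ momenta approach fixed non-zero values, and the limit depends on $\hk_1$. Each relation (\ref{crel}) therefore defines a set of measure zero, and $B_n=0$ almost everywhere.

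Suppose instead that $E$ has positive measure, and choose a compact $E'\subset E$ of positive measure. Let $\psi({\bf x})$ be the function whose Fourier transform $\tilde\psi(\vk)$ is one for $k\in E'$ and zero otherwise. It is real, radial, bounded and square integrable. Let $\zeta$ be its convolution with a Poisson process of unit density, with the mean subtracted. The cumulants of a compensated Poisson integral are the integrals of the powers of its integrand~\cite{LP}, so $B_n=\prod_j\tilde\psi(\vk_j)$ for $n\geq2$. The field is homogeneous and isotropic, and it is not Gaussian, since its fourth cumulant is $\int\psi^4>0$. Now $f(k)=k$ on $E$, and $f'=1$ at every non-isolated point of $E$. For either of the normalizations $\alpha=1$ and $\rho=1$, $\PP$ therefore acts on this field as the ordinary reflection, which preserves its law. Hence, in these normalizations, {\it parity invariance forces Gaussianity if and only if $E$ has measure zero}.

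The threshold for scale invariance is different. Take $\rho=1$ and spectra that are continuous on $[0,\infty)$. Then $\cP(k)=\cP(c(k))$ for $k\notin E$. If $E$ is countable, $\cP$ takes only countably many values and, being continuous, is constant. If $E$ is uncountable, it contains a compact perfect set, which carries a probability measure $\mu$ without atoms. The spectrum $\cP(k)=1+\mu([0,k])$ is continuous and non-constant. It is invariant, because it is constant on each interval of the complement of $E$. So {\it parity invariance forces scale invariance if and only if $E$ is countable}.

Assumption (i) cannot simply be dropped. For $f(k)=\lambda k$ with $\lambda\neq1$, parity is a reflection followed by a dilation, and this preserves many non-Gaussian fields. Nor can (\ref{parity}) be replaced by an arbitrary linear operator. Poisson noise is invariant under every volume-preserving rearrangement of space. One such rearrangement is a reflection followed by a cyclic exchange of three concentric shells of equal volume, which commutes with rotations and does not square to one.

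\section{The case of the $\kappa$-Poincar\'e algebra}\label{kappa}

We use the embedding coordinates of $\kappa$-momentum space, which satisfy $-p_0^2+{\bf p}^2+p_4^2=\kappa^2$ and $p_+\equiv p_0+p_4>0$. The parts of the composition law and of the antipode that we need are~\cite{FKN,AGM}
\begin{align}
(p\oplus q)_i&=\frac{q_+}{\kappa}\,p_i+q_i,&(p\oplus q)_+&=\frac{p_+q_+}{\kappa},\label{sum}\\
S(p)_i&=-\frac{\kappa}{p_+}\,p_i,&S(p)_+&=\frac{\kappa^2}{p_+}.\label{antipode}
\end{align}
The antipodal parity of~\cite{AK} sends $p_i\to S(p)_i$ and $p_0\to-S(p)_0$. On the massless shell, where $p_0=k$ and $p_4=\kappa$, it is of the form (\ref{parity}) with
\be\label{fkappa}
f(k)=\frac{k}{1+k/\kappa},\qquad f^N(k)=\frac{k}{1+Nk/\kappa}.
\ee
In terms of $x=\kappa/k$ it is the shift $x\to x+1$. Assumptions (i) and (ii) hold. The map is not onto, since $f<\kappa$, but for $f(k)<k$ our argument never uses its inverse.

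\subsection{Gaussianity with the deformed conservation law}\label{kcons}

Each leg of a correlator carries either the positive frequency momentum $(k_j,\vk_j)$ or the antipode of $(k_j,-\vk_j)$. By (\ref{antipode}) its spatial momentum is $z_j\vk_j$ and its value of $p_+/\kappa$ is $w_j$, where
\be
(z_j,w_j)=\begin{cases}\big(1,\ 1+k_j/\kappa\big),\\[2pt]
\big((1+k_j/\kappa)^{-1},\ (1+k_j/\kappa)^{-1}\big),\end{cases}
\ee
in the two cases respectively. By (\ref{sum}), the spatial part of the ordered sum of the $n$ legs vanishes when
\be\label{ucons}
\sum_j\vu_j=0,\qquad\vu_j=z_j\,\vk_j\prod_{l>j}w_l .
\ee
The deformed counterpart of (\ref{poly}) is a finite sum, over orderings and frequency assignments, of terms $B\,\delta^{(3)}(\sum_j\vu_j)$ with $B$ locally integrable.

Such correlators satisfy our assumptions. Each $\vu_j$ is parallel to $\vk_j$, and $u_j/k_j$ lies between $(1+K/\kappa)^{-n}$ and $(1+K/\kappa)^n$. This gives (iii) with
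\be
\eta_n(K)=n\big[(1+K/\kappa)^n-1\big].
\ee
The change of variables from the $\vk_j$ to the $\vu_j$ preserves directions and is triangular in the moduli, with $\partial u_j/\partial k_j>0$. It is therefore a diffeomorphism onto an open set. Each term of the correlator is then absolutely continuous in any $n-1$ of the $\vu_j$, and since $\hu_j=\hk_j$ we obtain (iv).

Thus {\it massless fluctuations that are homogeneous in the $\kappa$-deformed sense and invariant under the antipodal parity are Gaussian}. No choice of ordering or of weights changes this.

\subsection{The invariant spectra}\label{kspec}

For the map (\ref{fkappa}) we have $f'=(f/k)^2$, so that $\rho=\alpha^2(1+k/\kappa)^7$. Let
\be\label{rhoexp}
\rho(k)=1+a\,\frac k\kappa+O(k^2/\kappa^2).
\ee
Then (\ref{sdef}) and (\ref{tilt}) give
\be
n_S=1+a ,
\ee
with no dependence on $\kappa$. The solution of (\ref{spec}) with power-law asymptotics is
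\be\label{product}
\cP(k)=A\,k^a\prod_{m=0}^\infty\frac{\rho(k_m)}{(1+k_m/\kappa)^a},\qquad k_m=f^m(k).
\ee
The factors are $1+O(k_m^2/\kappa^2)$, and $\sum_mk_m^2\leq k^2+\kappa k$. The product therefore converges and tends to one as $k\to0$. Shifting $m$ by one shows that (\ref{spec}) holds.

Every other solution is (\ref{product}) times a function of $\kappa/k$ of period one. For example, $2+\cos(2\pi\kappa/k)$ is invariant when $\rho=1$. The equivalence with scale invariance stated in~\cite{AGM} thus requires the spectrum to have an infrared limit. It also requires $\rho=1$. The vacuum spectrum $\cP\propto k^2$, found there to violate parity, is invariant for $\rho=(1+k/\kappa)^2$. The measured $n_S\simeq0.965$~\cite{PlanckX} corresponds to $a\simeq-0.035$. This value is an input, since the action of parity on momenta does not determine $a$.

For tensor modes take $\rho_{R,L}=(1+k/\kappa)^{a_{R,L}}$, and define
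\be
G(x)=\frac{\Gamma(x/2)\,\Gamma(x/2+1)}{\Gamma\big((x+1)/2\big)^2}.
\ee
The recursion for the Gamma function gives $G(x)G(x+1)=1+1/x$, and Stirling's formula gives $G(x)\to1$ as $x\to\infty$. Hence $\chi=(a_R-a_L)\ln G(\kappa/k)$ solves (\ref{chieq}) and vanishes in the infrared, so it is the sum (\ref{chisol}). The invariant spectra with power-law asymptotics are
\be
\cP_{R,L}(k)=A_T\,k^{(a_R+a_L)/2}\,G(\kappa/k)^{\pm(a_R-a_L)/2},
\ee
with the upper sign for $R$. Their ratio behaves as
\be
\frac{\cP_R}{\cP_L}\simeq\begin{cases}1+(a_R-a_L)\dfrac{k}{2\kappa},&k\ll\kappa,\\[8pt]
\Big(\dfrac{2k}{\pi\kappa}\Big)^{a_R-a_L},&k\gg\kappa.\end{cases}
\ee

\subsection{Finite momentum resolution}

A single application of (\ref{fkappa}) opens a closed polygon of momenta by an amount of order $k^2/\kappa$ at most. One might suspect that our conclusion relies on an infinitely sharp conservation law, and would be lost in a region of finite size $L$. To test this, replace (iii) by the condition that $|\sum_j\vk_j|\leq\delta$ on $\Sigma_n$, with $\delta\sim1/L$. By (\ref{supp}) and (\ref{fkappa}),
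\be
\Big|\sum_j\frac{\vk_j}{1+Nk_j/\kappa}\Big|\leq\delta\quad\mbox{for all }N\geq0 .
\ee
Multiplying by $N/\kappa$ turns the $j$th term into $\hk_j[1-(1+Nk_j/\kappa)^{-1}]$. For $N\geq1$ it follows that
\be
\Big|\sum_j\hk_j\Big|\leq\frac{N\delta}{\kappa}+\frac{n\kappa}{Nk_{\min}},
\ee
where $k_{\min}=\min_jk_j$. Taking for $N$ the smallest integer not less than $\kappa\sqrt{n/(\delta\,k_{\min})}$, we obtain
\be\label{finite}
\Big|\sum_j\hk_j\Big|\leq2\sqrt{\frac{n\delta}{k_{\min}}}+\frac\delta\kappa\quad\mbox{on }\Sigma_n .
\ee
The bound does not weaken as $\kappa$ grows. For squeezed and flattened triangles the left hand side is close to one. The bispectrum must therefore vanish on them as soon as $k_{\min}$ and $\kappa$ are both much larger than $\delta$.

\subsection{Massless scattering}

Finally, let $W_n$ be a connected scattering amplitude of massless particles, with the outgoing legs represented by antipodes. Suppose that parity, acting on each particle, is a symmetry in the sense of (\ref{inv}). Section~\ref{iter} applies and confines the amplitude to the zeros of $\Phi=\sum_j\hu_j$. Energy conservation, however, restricts it to a hypersurface in the space $H=\{\sum_j\vu_j=0\}$, so we cannot invoke (iv) directly. We show instead that for $n\geq3$ the zeros of $\Phi$ have codimension at least two in $H$.

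The differential of $\Phi$ is $\sum_j\Pi_j\,d\vu_j/u_j$, where $\Pi_j$ projects orthogonally to $\hu_j$ and $\sum_jd\vu_j=0$. A vector ${\bf v}$ is orthogonal to its image exactly when $\Pi_j{\bf v}/u_j$ is the same vector ${\bf y}$ for all $j$. Suppose that the $\vu_j$ are not all collinear. Then ${\bf y}$, being orthogonal to all of them, lies in a space of dimension at most one. Moreover ${\bf y}=0$ makes ${\bf v}$ parallel to all of them, so that ${\bf v}=0$. The vectors ${\bf v}$ thus span at most a line, and $d\Phi$ has rank at least two. The collinear configurations have dimension $n+1$, which is at most $\dim H-2=3n-5$.

The zeros of $\Phi$ therefore lie in countably many submanifolds of codimension at least two, and have measure zero in every smooth hypersurface of $H$. Hence {\it a connected massless amplitude invariant under the antipodal parity vanishes wherever it is a locally integrable function on the smooth part of the energy-momentum shell}. This holds for every ordering in (\ref{ucons}), and for sums of orderings. Setting $\vu_j=\vk_j$ gives the same conclusion for ordinary conservation.

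\section{Conclusions}\label{concl}

A parity that changes the magnitude of momenta was known to constrain the power spectrum~\cite{AGM}. We have shown that it constrains every correlator. If it becomes the usual reflection at low energies, all connected correlators are confined to the configurations (\ref{closure}), and regular fluctuations are Gaussian. Nothing is required of the conservation law beyond its low-energy limit. The remaining freedom is a spectrum, which is unique up to its amplitude if it approaches a power law. Its tilt and chirality are given by (\ref{tilt}) and (\ref{chisol}).

This changes the observational test of such a symmetry. The measured tilt cannot exclude it, because a Planck-suppressed change in the normalization of $\PP$ accommodates any spectral index. Non-Gaussianity can. None has been detected in the microwave background~\cite{PlanckIX}, and a detection that could not be attributed to later non-linear evolution would rule out the whole class as symmetries of the primordial state. The three-point functions of single-field slow-roll inflation are non-zero~\cite{Mald}, so that state is not invariant either. For the $\kappa$-Poincar\'e algebra, the absence of massless scattering gives a reason to prefer the ordinary reflection used in~\cite{ABKRU,ABKR} when interactions are introduced.

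Our results concern an exact symmetry that acts linearly and on each leg separately. They do not constrain a symmetry that holds only up to corrections of order $k/\kappa$, and we have not treated massive $\kappa$-deformed particles, for which (i) fails. They also leave open a parity whose action on one particle depends on the momenta of the others, as deformed boosts do. Whether such an operator can be non-idempotent and still coexist with interactions remains to be seen.

\end{document}
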